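\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\IR}{\mathbf{R}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Blowup of Jang's equation at prescribed marginally trapped surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in dimensions at most seven, the marginally trapped surfaces at which Jang's equation can be made to blow up. A solution with prescribed blowup exists if and only if the compact almost trapped domains in $M\times\IR$, which may lean on the cylinders over these surfaces, are confined to arbitrarily thin collars of the cylinders. The surfaces need not be outermost or strictly stable, and no symmetry or energy condition is used. For strictly stable surfaces the only obstruction is a traveling front of non-negative speed, and solvability is an open condition. We also exhibit a slice of the Schwarzschild space-time whose outermost MOTS is not a blowup surface.
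\end{abstract}

\section{Introduction}

Let $(M,g,K)$ be an initial data set for the Einstein equations. A hypersurface with mean curvature $H$, along which $K$ has trace $P$, is a marginally outer trapped surface (MOTS) if $\theta^+=P+H$ vanishes. It is marginally inner trapped (a MITS) if $\theta^-=P-H$ vanishes. Jang's equation asks for a function on $M$ whose graph is a MOTS in $M\times\IR$. Schoen and Yau \cite{SY81} constructed solutions that may become infinite along MOTS and MITS. We study the converse question, emphasized by Metzger \cite{Met10}: given such a surface, is there a solution that blows up there?

Metzger constructed such a solution for an outermost MOTS in dimension three, when there are no MITS or when $\tr K\le0$. Eichmair and Metzger \cite{EM16} treated the outermost MOTS and MITS simultaneously, in dimensions up to seven, and Han and Khuri \cite{HK13} treated the generalized Jang equation at outermost horizons. Yu \cite{Yu19} sharpened Metzger's blowup rate at strictly stable MOTS. The Schoen--Yau limit, in which the blowup set is not prescribed, has recently been analyzed in all dimensions \cite{HKLZ26}.

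Much less is known for surfaces that are not outermost. If $K=0$, the problem is variational and is governed by area inequalities of Jenkins--Serrin type \cite{JS66,EM16}. In particular, by an observation of Schoen recorded in \cite{Wil10}, a blowup surface is then outer minimizing. In spherical symmetry the equation reduces to an ODE \cite{MOM04}. Using this, Williams \cite{Wil10} showed that some inner MOTS are blowup surfaces while others are not, and that Schoen's condition is no longer necessary if $K\neq0$. We know of no earlier necessary and sufficient condition for general data.

Theorem~\ref{thm:main} provides one. Consider the compact domains in $M\times\IR$ whose boundary satisfies $\theta^+\le\eps$, except where it lies on the cylinder over the given MOTS. As $\eps\to0$, the set covered by their projections decreases to a subset of $M$, which we call the future hull. A past hull is defined in the same way. A blowup solution exists exactly when the two hulls consist of the given surfaces alone. Thus the hulls play the part that the strictly minimizing hull of \cite{HI01} plays for $K=0$.

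We then make the criterion more explicit. Theorem~\ref{thm:flux} derives it from area inequalities that have to be checked only on enclosing MOTS and MITS. These are vacuous for outermost surfaces. Theorem~\ref{thm:front} shows that for strictly stable surfaces there is either a blowup solution or a traveling front of non-negative speed, and never both. Consequently, in a smooth family of data with strictly stable horizons, a blowup solution can be lost only when a complete Jang graph appears over a bounded domain. This addresses the problem, raised in \cite{Wil10}, of tracking inner MOTS with Jang's equation.

Being outermost turns out not to be sufficient either, even if additional blowdown at MITS is allowed. In section~\ref{sec:example} we give a vacuum counterexample to \cite[Theorem 3.1]{Met10} in the generality in which it is stated. The two cases quoted above are not affected, and theorem~\ref{thm:maximal} gives the sharp replacement.

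The existence proof combines the regularization of \cite{SY81}, the extension of the data from \cite{AM09,Met10}, a small forcing term as in \cite{EM16}, and Eichmair's use of almost minimizing boundaries \cite{Eic09}. If the regularized solutions diverge in the wrong place, we close up their graphs by reflection. For necessity, the flux argument of the variational case is unavailable. Instead we bend the cylindrical end of a solution into a strictly untrapped neck. This requires an estimate on the end that holds also for MOTS which are degenerate to infinite order. Fronts with vertical asymptotes were studied for a variational problem in \cite{CN13}, and we select their speed by a normalization in the manner of \cite{BN92}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:blowup} contains the main theorem and the construction of solutions, and section~\ref{sec:asymptotics} the analysis of the ends. The explicit criteria are in section~\ref{sec:criteria}.

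\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $(M,g,K)$ is smooth, compact and connected, of dimension $2\le n\le7$. We pull $K$ back to $(M\times\IR,g+dz^2)$ by the projection $\pi$. For a hypersurface of $M$ or $M\times\IR$ with unit normal $\nu$ we put $H=\Div\nu$, $P=\tr K-K(\nu,\nu)$ and $\theta^\pm=P\pm H$. Boundaries of domains carry the outward normal unless we say otherwise.

We assume that $\del M$ is a disjoint union of closed hypersurfaces $\Gamma\neq\emptyset$, $\Sigma^+$ and $\Sigma^-$ with
\begin{equation}\label{eq:standing}
H>|P|\ \text{ on }\Gamma,\qquad \theta^+[\Sigma^+]=0,\qquad\theta^-[\Sigma^-]=0 .
\end{equation}
Here the normal points out of $M$ on $\Gamma$, and into $M$ on $\Sigma=\Sigma^+\cup\Sigma^-$. Both $\Sigma^\pm$ may be empty or disconnected. The setting of \cite{Met10} is $n=3$, $\Sigma^-=\emptyset$.

Let $d$ be the distance to $\Sigma$, and let $\{d\le4\ell\}$ be a smooth collar disjoint from $\Gamma$. We attach collars $Z^\pm=\Sigma^\pm\times[-\ell,0]$ to $M$ and call the result $\hat M$. We extend $g$ and $K$ smoothly, so that the new coordinate continues $d$ as a signed distance and $H>|P|$ on all of $\del\hat M$. For subsets of $\hat M$, interior and boundary are taken relative to $\hat M$. A \emph{region} is a compact subset which is the closure of its interior and whose boundary is a smooth closed hypersurface disjoint from $\del\hat M$. An \emph{enclosure} of $\Sigma^+$ is a region $A$ with
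\[
Z^+\subsetneq A\subset(Z^+\cup M)\setminus\Gamma,\qquad\theta^+[\del A]=0 .
\]
We call $\Sigma^+$ \emph{outermost} if it has no enclosure.

With $W=\sqrt{1+|\nabla f|^2}$ and $X=\nabla f/W$, Jang's operator is
\[
\CJ[f]=\Div X-\big(\tr K-K(X,X)\big).
\]
A \emph{blowup solution} is a function $f\in C^\infty(M\setminus\Sigma)$ with $\CJ[f]=0$ and $f\to\pm\infty$ at $\Sigma^\pm$. The substitution $(K,f)\to(-K,-f)$, which we call \emph{time reversal}, preserves Jang's equation and interchanges $\Sigma^+$ and $\Sigma^-$.

The boundary of a subgraph $\{z\le u\}$ has $\theta^+=-\CJ[u]$. Hence, if $D\subset M\times\IR$ is a smooth closed domain, then
\begin{equation}\label{eq:touch}
\theta^+[\del D]\ge-\CJ[u]\quad\text{at a maximum point of }(z-u)|_D\text{ over }M\setminus\del M .
\end{equation}
Where $\nabla u\neq0$, put $y=|\nabla u|^{-2}$, and let $H$ and $P$ refer to the level sets of $u$ with normal $\nu=-\nabla u/|\nabla u|$. Since $X=-(1+y)^{-1/2}\nu$, we have
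\begin{equation}\label{eq:level}
\begin{gathered}
2(1+y)^{3/2}\CJ[u]=\del_\nu y-\Phi(y),\\
\Phi(y)=2H(1+y)+2P(1+y)^{3/2}+2K(\nu,\nu)\,y(1+y)^{1/2}.
\end{gathered}
\end{equation}
Note that $\Phi(0)=2\theta^+$.

The linearization $L$ of $\theta^+$ at a closed connected MOTS has a real, algebraically simple principal eigenvalue $\lambda$. The corresponding eigenfunctions of $L$ and $L^*$ are positive \cite{AMS08}. The MOTS is \emph{strictly stable} if $\lambda>0$. For MITS this notion is defined by time reversal, and for disconnected surfaces componentwise.

A set $E$ is \emph{$\Lambda$-minimizing} if $\Per(E;O)\le\Per(F;O)+\Lambda|E\triangle F|$ whenever $O$ is open and relatively compact and $E\triangle F\Subset O$. We use the following facts, see \cite[Appendix A]{Eic09}.
\begin{itemize}
\item The subgraph of a function with $|\Div X|\le\Lambda$ is $\Lambda$-minimizing.
\item A sequence of $\Lambda$-minimizing sets subconverges in $L^1_{\rm loc}$ to a $\Lambda$-minimizing set. The boundaries converge locally in Hausdorff distance, and as single $C^{1,\alpha}$ graphs near regular points of the limit.
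\item In ambient dimension at most seven all boundary points are regular.
\end{itemize}
As in \cite{Eic09}, limits of subgraphs are regular also for $n=7$. Indeed, a singular tangent cone in $\IR^8$ has an isolated singularity and a connected link. The vertical component of its normal is a non-negative Jacobi field, hence superharmonic on the link and constant. The Jacobi equation then makes the cone flat or vertically invariant, a contradiction.

In our applications the mean curvatures are uniformly Lipschitz functions of position and normal. Schauder estimates then give convergence in $C^2_{\rm loc}$.

\section{The blowup}\label{sec:blowup}

Our criterion compares the cylinders $\Sigma^\pm\times\IR$ with compact domains.

\begin{definition}
A \emph{future $\eps$-bubble} is a compact set $D\subset M\times\IR$, disjoint from $(\Gamma\cup\Sigma^-)\times\IR$, whose part over $M\setminus\del M$ is empty or a smooth closed domain with $\theta^+[\del D]\le\eps$. Nothing is required on $\Sigma^+\times\IR$. The \emph{future hull} is
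\[
B^+=\bigcap_{\eps>0}\overline{\bigcup\{\pi(D):D\text{ is a future $\eps$-bubble}\}} .
\]
Past $\eps$-bubbles and the past hull $B^-$ are defined by time reversal. Thus past $\eps$-bubbles avoid $(\Gamma\cup\Sigma^+)\times\IR$ and have $\theta^-\ge-\eps$.
\end{definition}

Taking $D=\Sigma^\pm\times[0,1]$ shows that $\Sigma^\pm\subset B^\pm$.

\begin{theorem}\label{thm:main}
Let $(M,g,K)$ satisfy \eqref{eq:standing}. The following are equivalent.
\begin{enumerate}
\item There is a blowup solution.
\item For every $\varphi\in C^\infty(\Gamma)$ there is a blowup solution with $f|_\Gamma=\varphi$.
\item $B^+=\Sigma^+$ and $B^-=\Sigma^-$.
\end{enumerate}
\end{theorem}

Since the hulls are intersections of nested compact sets, the case $\Sigma=\emptyset$ reads as follows.

\begin{corollary}
If $H>|P|$ on $\del M\ne\emptyset$, then the Dirichlet problem for Jang's equation is solvable on all of $M$ if and only if, for some $\eps>0$, no non-empty compact smooth domain in the interior of $M\times\IR$ has $\theta^+\le\eps$ on its boundary, and none has $\theta^-\ge-\eps$.
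\end{corollary}

If only one hull is trivial, the other one determines where solutions can live. Call $\Omega\subset M\setminus\Sigma$ \emph{admissible} if it has the following properties. It is the interior of a region, it contains $\Gamma$, and each of its components meets $\Gamma$. Its boundary is a disjoint union of components of $\Sigma^+$ and of a surface $S^-$ with $\theta^-=0$ for the normal into $\Omega$. Finally, it carries a smooth solution of Jang's equation tending to $+\infty$ at these components of $\Sigma^+$ and to $-\infty$ at $S^-$.

\begin{theorem}\label{thm:maximal}
Suppose that $B^+=\Sigma^+$. Let $\Omega_0$ be the union of the components of $M\setminus(\Sigma^+\cup B^-)$ that meet $\Gamma$. Then $\Omega_0$ is admissible and contains every admissible set. In particular, there is an admissible set with all of $\Sigma^+$ in its boundary if and only if each component of $\Sigma^+$ can be joined to $\Gamma$ in $M\setminus B^-$.
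\end{theorem}

\begin{remark}
The hypothesis holds if $\Sigma^+$ is outermost, by theorem~\ref{thm:flux}. The time reversed statement applies, for instance, if $\Sigma^-=\emptyset$ and $\tr K\le0$. It says that the outer boundary of $B^+$ is a smooth MOTS, and is the innermost blowup surface surrounding $\Sigma^+$. For asymptotically flat data see corollary~\ref{cor:af}.
\end{remark}

In the rest of this section we prove that (3) implies (2). Fix $\varphi$ and a number $c_0\ge0$, and define $m_0$ by $4m_0=\min_{\del\hat M}(H-|P|)$. For small $\tau>0$ put $\delta=\sqrt\tau$. Choose a smooth function $\beta_\tau$ with $-1\le\beta_\tau'\le0$, such that $\beta_\tau(d)=2\delta-d$ for $d\le0$ and $\beta_\tau(d)=0$ for $d\ge3\delta$. For a constant $N\ge1$, let $b_\tau=\pm2N\beta_\tau(d)$ in the collars around $\Sigma^\pm$, and $b_\tau=0$ elsewhere. These functions are uniformly Lipschitz, and $|b_\tau|\le4N\sqrt\tau$ on $M$. For $c\in[0,c_0]$ and $m\in\{0,m_0\}$ consider
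\begin{equation}\label{eq:reg}
\begin{cases}
\CJ[f]=c/W+\tau f-b_\tau&\text{in }\hat M,\\
f=\varphi-m/\tau&\text{on }\Gamma,\\
f=b_\tau/\tau&\text{on }\del\hat M\setminus\Gamma .
\end{cases}
\end{equation}
The parameters $c$ and $m$ will be zero until section~\ref{sec:criteria}. Let $s$ be the distance to $\del\hat M$, and let $\bar f$ denote the boundary values, extended constantly along normal geodesics.

\begin{lemma}\label{lem:reg}
If $N$ is large, then for all small $\tau$ problem \eqref{eq:reg} has a unique smooth solution. It depends continuously on $c$ and on the data. With $C$ independent of $\tau$, $c$ and $m$, it satisfies
\begin{enumerate}
\item $\tau|f|\le C$,
\item $|f-\bar f|\le Cs$ in a fixed collar of $\del\hat M$,
\item $\pm\tau f\ge\sqrt\tau+|d|$ on $Z^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\tau>0$, the comparison principle holds. Evaluating the equation at interior extrema gives $\tau|f|\le C_0+2N\ell$ for small $\tau$, where $C_0$ does not depend on $N$.

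Choose $s_0\le m_0/(2N)$ so small that the level sets of $s$ in $\{s\le s_0\}$ are smooth, stay away from $\Sigma$, and have $H-|P|\ge3m_0$ for the normal $-\nabla s$. In this collar $|\tau\bar f-b_\tau|\le m_0+\tau\max|\varphi|$. The functions $u_\pm=\bar f\mp k\log(1-s/s_0)$ have slope at least $k/s_0$, and the second derivative of the logarithm contributes $O(k^{-2})$ to their mean curvature. Therefore
\[
\CJ[u_\pm]-c/W\to\mp H-P\qquad\text{as }k\to\infty,
\]
uniformly in the collar and in the parameters. For a fixed large $k$, $u_+$ is thus a supersolution and $u_-$ a subsolution. They are infinite at $s=s_0$, so $u_-\le f\le u_+$. This proves (2) and bounds the gradient on the boundary.

At an interior maximum of $|\nabla f|$, differentiating the equation gives $\tau|\nabla f|\le C$ as in \cite{SY81}. The term $c/W$ has vanishing derivative at such a point. All these bounds persist when $K$, $c$, $b_\tau$ and the boundary values are multiplied by a common factor in $[0,1]$. The continuity method, as in \cite[Lemma 2.2]{Eic09}, yields the solution, and the implicit function theorem gives continuous dependence.

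For (3), let $u=N(\delta-d)/\tau$ on the collar $\{-\ell\le d\le4\ell\}$ of $\Sigma^+$. By \eqref{eq:level} and $\theta^+[\Sigma^+]=0$, and because $\beta_\tau\ge\max(2\delta-d,0)$, we have
\[
\CJ[u]-c/W\ge-C_1(|d|+\tau),\qquad \tau u-b_\tau\le-\tfrac N3(|d|+\delta),
\]
with $C_1$ independent of $N$. If $N\ge3C_1$, then $u$ is a subsolution. If also $N\ell\ge C_0$, then $u\le f$ at both ends of the collar. Hence $u\le f$, which is (3) on $Z^+$. Only $|c|\le c_0$ was used, so time reversal gives the estimate on $Z^-$.
\end{proof}

The next lemma is the limit analysis of \cite[Proposition 4]{SY81} and \cite{Eic09}, adapted to \eqref{eq:reg}.

\begin{lemma}\label{lem:limit}
Let $f_j$ solve \eqref{eq:reg} with $\tau_j\to0$ and $c_j\to c$, and let $z_j\in\IR$ satisfy $\tau_jz_j\to0$. Suppose that either $z_j=c_j=m=0$, or $f_j-z_j\to-\infty$ on $\Gamma$. After passing to a subsequence, there are regions $A_\pm\supset Z^\pm$ with disjoint interiors such that the following holds for $U=\hat M\setminus(A_+\cup A_-)$.
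\begin{enumerate}
\item $\theta^\pm[\del A_\pm]=0$, and $f_j-z_j\to\pm\infty$ in the interior of $A_\pm$.
\item $U$ is the interior of a region, bounded by those components of $\del A_+$ and $\del A_-$ that are not common to both. On $U$ the functions $f_j-z_j$ converge to a smooth solution $v$ of $\CJ[v]=c/W$, and $v\to\pm\infty$ at $\del U\cap A_\pm$.
\item In the first case $\Gamma\subset U$ and $v|_\Gamma=\varphi$. In the second, $\Gamma\subset A_-$.
\item If $U=\emptyset$, the graphs of $f_j-z_j$ converge to $\del A_+\times\IR$ in $C^2_{\rm loc}$ with multiplicity one.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:reg}(2) controls $f_j-z_j$ in a collar of $\del\hat M$. In the first case, combining it with the interior gradient estimate \cite[Lemma 2.1]{Eic09} on balls of radius $s/2$ bounds $\nabla f_j$ near $\Gamma$. Elliptic estimates then give smooth subconvergence up to $\Gamma$. This accounts for (3).

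By lemma~\ref{lem:reg}(1), the subgraphs of $f_j-z_j$ are $\Lambda$-minimizing with a uniform $\Lambda$. They subconverge to a closed set $E$, with $C^2_{\rm loc}$ convergence of the boundaries. By lemma~\ref{lem:reg}(3), $\del E\subset M\times\IR$. So $\del E$ satisfies $\theta^+=-c\la\nu,\del_z\ra$ and is smooth. This equation is invariant under vertical translation, so $\la\nu,\del_z\ra\ge0$ solves its linearization. By the strong maximum principle, each component of $\del E$ is either a vertical cylinder or has $\la\nu,\del_z\ra>0$ everywhere.

Let $A_+$ and $A_-$ be the sets of those $x$ for which $\{x\}\times\IR$ is contained in $E$ and in $\overline{E^c}$, respectively. The downward translates of $E$ decrease to $A_+\times\IR$, and the upward translates of $\overline{E^c}$ decrease to $A_-\times\IR$. Applying the compactness theorem to these translates shows that $A_\pm$ are regions satisfying (1). If $\del A_+$ and $\del A_-$ touch, they share a component, by the strong maximum principle. This gives the description of $\del U$. If $U=\emptyset$, then $E=A_+\times\IR$, which is (4).

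Near a point outside $A_+$ the height of $\del E$ is bounded above, and near a point outside $A_-$ it is bounded below. So $\del E$ has no cylindrical component over $U$, and is there the graph of a smooth function $v$. Let $x\in\del U\cap A_+$, so that $x\notin A_-$. If $v$ did not tend to $+\infty$ at $x$, then $\del E$ would touch $\del A_+\times\IR$ over $x$. Its normal would be horizontal there, so it would contain $\{x\}\times\IR$. This contradicts $x\notin A_-$. The argument at $\del U\cap A_-$ is the same.
\end{proof}

\begin{remark}\label{rem:cyl}
Given intervals $I_j$ with $|I_j|\to\infty$, we can choose $z_j\in I_j$ so that $U=\emptyset$. Divide $I_j$ into $k_j=\lfloor|I_j|^{1/2}\rfloor$ equal parts. The preimage under $f_j$ of one of them has volume at most $|\hat M|/k_j$, and we let $z_j$ be its midpoint. Then the open set $U$ has measure zero. Also, the distance from $z_j$ to the ends of $I_j$ tends to infinity.
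\end{remark}

\begin{lemma}\label{lem:bubble}
Let $f_j$ solve \eqref{eq:reg} with $c=m=0$ and $\tau_j\to0$. If $x_j\in M$, $x_j\to x$ and $f_j(x_j)\to\pm\infty$, then $x\in B^\pm$.
\end{lemma}

\begin{proof}
By time reversal it suffices to treat the upper sign. Apply remark~\ref{rem:cyl} and lemma~\ref{lem:limit} with $I_j=[0,\min(f_j(x_j),\tau_j^{-1/2})]$. Take a smooth function $\zeta\ge0$ with $\zeta(z)=|z|$ for $|z|\ge1$ and $\zeta\le1$ on $[-1,1]$. Put
\[
D_j=\{(x',z)\in M\times\IR:\ \zeta(z)\le f_j(x')-z_j\}.
\]
This set is compact. For large $j$ it contains $(x_j,0)$, and it avoids $(\Gamma\cup\Sigma^-)\times\IR$ because $z_j\to\infty$.

In $\{z\ge1\}$ its boundary over $M\setminus\del M$ is the graph of $f_j-z_j$, where
\[
\theta^+=b_{\tau_j}-\tau_jf_j\le4N\sqrt{\tau_j}.
\]
The same holds in $\{z\le-1\}$, since the reflection $z\mapsto-z$ preserves the metric and $K$. By lemma~\ref{lem:limit}(4), the part of the graph of $f_j-z_j$ with $|z|\le2$ is a normal graph over $\del A_+\times[-2,2]$, of a function $h_j(q,z)$ that tends to zero in $C^2$. Hence in $\{|z|\le1\}$ the boundary of $D_j$ lies on the normal graph of $h_j(q,\zeta(z))$. Its expansion tends uniformly to $\theta^+[\del A_+]=0$. So $D_j$ is a future $\eps_j$-bubble with $\eps_j\to0$.
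\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}, (3)$\Rightarrow$(2)]
Apply lemma~\ref{lem:limit} with $z_j=c_j=m=0$. Every point of $A_\pm\cap M$ outside $\Sigma^\pm$ is a limit of points of $M$ in the interior of $A_\pm$. So lemma~\ref{lem:bubble} gives, for arbitrary data,
\begin{equation}\label{eq:AB}
A_\pm\cap M\subset B^\pm .
\end{equation}
If $B^\pm=\Sigma^\pm$, then $A_\pm=Z^\pm$ and $U=M\setminus\Sigma$, and $v$ is the required solution.
\end{proof}

\section{Asymptotic behavior}\label{sec:asymptotics}

It remains to show that a blowup solution confines the bubbles. We first prove that, along each end, the logarithmic growth rate of $|\nabla f|$ is constant on the level sets of $f$, up to an integrable error. No stability is assumed.

\begin{lemma}\label{lem:end}
Let $f$ be a blowup solution and $S$ a component of $\Sigma^+$. Near $S$ we have $\nabla f\ne0$, and the level sets $\{f=t\}$ converge smoothly to $S$ as $t\to\infty$. Put $a=|\nabla f|^{-1}$ and $T=\nabla f/|\nabla f|^2$. There are $\sigma\in(0,1]$ and a smooth function $\alpha(t)>0$, with $\alpha\to0$ and $\int^\infty\alpha^\sigma dt<\infty$, such that on $\{f=t\}$ for large $t$
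\begin{equation}\label{eq:end}
C^{-1}\alpha\le a\le C\alpha,\qquad\Big|T(\log a)-\frac{\alpha'}{\alpha}\Big|\le C\alpha^\sigma .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the end is a graph over the cylinder} (cf.\ \cite[Corollary 2]{SY81}). We claim that $E=\{z\le f\}\cup(Z^+\times\IR)$ is $\Lambda$-minimizing near $S\times\IR$ for some $\Lambda$. Let $E\triangle F\Subset O$. For small $d_0>0$ the cylinder $Y=\{d\le d_0\}\times\IR$ satisfies $Y\cap O\subset E$. So, within $O$, the set $F\cup Y$ is a competitor for the subgraph over $\{d>0\}$. The divergence theorem for $\nabla d$ gives
\[
\Per(F\cup Y;O)\le\Per(F;O)+\sup|\Delta d|\,|E\triangle F|,
\]
and the claim follows.

The downward translates of $E$ converge to $Z^+\times\IR$, and by elliptic regularity the convergence is smooth. Thus for large $z$ the graph of $f$ is given by $d=h(q,z)$, $q\in S$, where $h>0$ tends to zero with all derivatives. Differentiating $f(q,h(q,z))=z$ shows that $h_z\neq0$. Hence $\Theta=-h_z$ is positive, and it is integrable in $z$.

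\emph{Step 2: the equation for $\Theta$.} The function $h$ solves an elliptic equation
\[
\mathcal F(q,h,Dh,D^2h)=0,
\]
whose linearization at $h=0$ is $-\del_z^2+L$. So $\Theta$ is a positive solution of the linearization at $h$. By the Harnack inequality and Schauder estimates, the values of $\Theta$ on $S\times[z-2,z+2]$ are uniformly comparable, and $|D^k\Theta|\le C_k\Theta$.

The equation is invariant under $z\mapsto-z$. Hence the derivatives of $\mathcal F$ with respect to $h_z$ and to the mixed derivatives $h_{zi}$ vanish when $h_z=h_{zi}=0$, and so they are $O(\Theta)$. Dividing by the coefficient of $\Theta_{zz}$, we obtain
\[
\Theta_{zz}-L_z\Theta=O(\Theta^2).
\]
Here $L_z$ are elliptic operators on $S$ converging smoothly to $L$. The first two $z$-derivatives of their coefficients are $O(\Theta)$ in every $C^k(S)$.

Let $\lambda(z)\to\lambda$ be the principal eigenvalue of $L_z$, and $\phi(\cdot,z)\to\phi_\infty$ the positive eigenfunction of integral one. As the eigenvalue is simple, both depend smoothly on the coefficients. Thus $\phi_z$ and $\phi_{zz}$ are $O(\Theta)$, and $\omega=\Theta/\phi$ satisfies
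\begin{equation}\label{eq:omega}
\omega_{zz}+G_z\omega-\lambda(z)\omega=O(\Theta^2),\qquad G_z\omega=\phi^{-1}(\lambda(z)-L_z)(\phi\omega).
\end{equation}
The operators $G_z$ annihilate constants. They converge smoothly to an operator $G$ with principal part $\Delta_S$.

\emph{Step 3: the principal mode.} As in the proof of \cite[Theorem 4.4]{Met10}, we project using the principal eigenfunction $\phi^*$ of $L^*$. Let $\la\cdot\ra$ be the mean on $S$ with weight $\phi_\infty\phi^*$, and $\|\cdot\|$ the corresponding $L^2$ norm. Then $\la G\xi\ra=0$ for all $\xi$. Applying this to $\xi^2$ gives $-\la\xi G\xi\ra=\|\nabla\xi\|^2$. By integration by parts and the Poincar\'e inequality, there is $\gamma>0$ such that for large $z$
\begin{equation}\label{eq:gap}
|\la G_z\xi\ra|\le o(1)\|\xi\|,\qquad-\la\xi G_z\xi\ra\ge3\gamma\|\xi\|^2\qquad\text{if }\la\xi\ra=0 .
\end{equation}
Now put $\alpha=\la\omega\ra$ and $\xi=\omega-\alpha$. Then $\alpha$ is comparable to $\Theta$, and $|\xi|\le C\alpha$. From \eqref{eq:omega} and \eqref{eq:gap} we get
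\begin{equation}\label{eq:split}
\alpha''=(\lambda+o(1))\alpha,\qquad\xi_{zz}+G_z\xi-\lambda(z)\xi=\la G_z\xi\ra+O(\alpha^2).
\end{equation}
The bounded function $r=\alpha'/\alpha$ satisfies $r'=\lambda-r^2+o(1)$. For large $z$ it can cross a level $r_0$ with $r_0^2\neq\lambda$ in only one direction. So $r$ converges, and the square of its limit is $\lambda$. In particular $\lambda\ge0$. Since $\alpha\to0$, the limit is $-\sqrt\lambda$.

\emph{Step 4: the remaining modes.} If $\lambda=0$, let $\sigma=1$. Otherwise choose $\sigma\in(0,1]$ with $(1+\sigma)^2\lambda<\lambda+\gamma$. Then $\alpha^\sigma$ is integrable, in the first case because $\Theta$ is, and in the second because $\alpha$ decays exponentially. By step 3,
\[
(\alpha^{1+\sigma})''\le(\lambda+\gamma)\alpha^{1+\sigma}
\]
for $z\ge z_0$, if $z_0$ is large. Where $e=\|\xi\|$ is positive we have $ee''\ge\la\xi\xi_{zz}\ra$, so that \eqref{eq:gap} and \eqref{eq:split} give
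\[
e''\ge(\lambda+2\gamma)e-C\alpha^2 .
\]
For large $C'$, the function $e-C'\alpha^{1+\sigma}$ is negative at $z_0$ and tends to zero at infinity. At a positive maximum its second derivative would be at least $C'\gamma\alpha^{1+\sigma}-C\alpha^2>0$. Hence $e\le C'\alpha^{1+\sigma}$.

The right hand side of the equation for $\xi$ in \eqref{eq:split} is now $O(\alpha^{1+\sigma})$ pointwise. Interior $W^{2,p}$ estimates give $|\xi|+|D\xi|\le C\alpha^{1+\sigma}$. Therefore
\[
\del_z\log\Theta=\frac{\phi_z}{\phi}+\frac{\alpha'+\xi_z}{\alpha+\xi}=\frac{\alpha'}\alpha+O(\alpha^\sigma).
\]

Finally, use $(q,z)$ with $z=f$ as coordinates on $M$ near $S$. Then $a=\Theta(1+|d_qh|^2)^{-1/2}$, with the norm of the metric on the parallel surface at distance $h$. Also $T=\del_z+T^i\del_i$ with $T^i=O(a)$. Hence $T(\log a)=\del_z\log\Theta+O(\Theta)$, and \eqref{eq:end} follows.
\end{proof}

By time reversal, \eqref{eq:end} also holds at each component of $\Sigma^-$, for $t\to-\infty$.

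\begin{proposition}\label{prop:barrier}
Let $f$ be a blowup solution. For every small $\eta>0$ there are a compact collar $Y_\eta$ of $\Sigma^+$ in $M$, a number $\eps_\eta>0$, and a smooth function $u_\eta$ on $V_\eta=M\setminus(Y_\eta\cup\Sigma^-)$ such that
\begin{enumerate}
\item $\CJ[u_\eta]\le-\eps_\eta$,
\item $u_\eta$ is bounded below, and $u_\eta\to+\infty$ at $Y_\eta$,
\item as $\eta\to0$, $Y_\eta$ shrinks to $\Sigma^+$ and $u_\eta\to f$ locally uniformly in $M\setminus\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $t_0$ so large that $\{|f|\ge t_0\}$ consists of one end for each component of $\Sigma$, on which \eqref{eq:end} holds. Let $\chi\in[0,1]$ be smooth, zero near $t_0$, and one on $[t_0+1,\infty)$. On an end at $\Sigma^\pm$, using its own $\alpha$ and $\sigma$, put
\[
p(t)=\pm\eta\,\chi(|t|)\,\alpha(t)^{-2}\exp\Big(-k\Big|\int_{\pm t_0}^t\alpha^\sigma\Big|\Big).
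\]
The exponential factor is bounded away from zero. Define $\psi$ by $\psi(\pm t_0)=\pm t_0$ and $\psi'=(1-p)^{-1/2}$, for as long as $p<1$. Let $\tilde u_\eta=\psi(f)$ on the ends, and $\tilde u_\eta=f$ elsewhere.

\emph{The ends.} The function $\tilde u_\eta$ has the same level sets as $f$, and $y=(1-p)a^2$, where $|p|a^2\le C\eta$. We subtract \eqref{eq:level} for $f$ from \eqref{eq:level} for $\tilde u_\eta$. Since $\del_\nu=-a^{-1}T$, this gives
\begin{equation}\label{eq:bend}
2(1+y)^{3/2}\CJ[\tilde u_\eta]=a\big(p'+2p\,T(\log a)\big)+\Phi(a^2)-\Phi\big((1-p)a^2\big).
\end{equation}
The level sets have bounded mean curvature, so the last difference is $O(|p|a^2)$. For $|t|\ge t_0+1$ we have $p'=-2p\alpha'/\alpha-k|p|\alpha^\sigma$. By \eqref{eq:end}, the right hand side of \eqref{eq:bend} is at most $-(k-C)a|p|\alpha^\sigma$, with $C$ independent of $k$ and $\eta$. Fix $k>C$. As $a|p|\alpha^\sigma$ is comparable to $\eta\alpha^{\sigma-1}$ and $\sigma\le1$, there is $\kappa>0$, independent of $\eta$, such that
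\begin{equation}\label{eq:strict}
\CJ[\tilde u_\eta]\le-\kappa\eta\qquad\text{where }|f|\ge t_0+1 .
\end{equation}
At $\Sigma^-$ we have $p\le0$, so $\psi$ is defined on the whole end. There $\psi'\le C\eta^{-1/2}\alpha$ is integrable, and so $\tilde u_\eta$ is bounded.

\emph{The necks.} At a component of $\Sigma^+$ we have $p\to\infty$. Let $t_1$ be the first value with $p(t_1)=1$. Then $p'(t_1)\ge0$, and $t_1\to\infty$ as $\eta\to0$. The right hand side of \eqref{eq:bend} is a continuous function of the point of $M$ and of $(p,p')$. It is increasing in $p'$, and it is negative on $\{f=t_1\}$.

For small $\delta>0$ we replace $p$ on $[t_1-\delta,t_1+\delta]$ by a smooth function with the following properties. It agrees with $p$ near $t_1-\delta$. It stays below $1$ until $t_1+\delta$, where it reaches $1$ with vanishing derivative. It is within $O(\delta)$ of $1$, and its derivative is at most $p'(t_1)+O(\delta)$. If $\delta$ is small enough, depending on $\eta$, then \eqref{eq:strict} persists with $\kappa/2$ in place of $\kappa$. Now $1-p$ vanishes to at least second order at $t_1+\delta$, so $\psi\to+\infty$ there. Let $Y_\eta$ be the union of $\Sigma^+$ and the sets $\{f\ge t_1+\delta\}$ in its ends.

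\emph{The compact part.} The set $Q=\{|f|\le t_0+2\}$ is a compact connected manifold, with boundary $\Gamma\cup\Gamma'$, say. The linearization $\CL$ of $\CJ$ at $f$ is elliptic on $Q$ and has no zeroth order term. Solve $\CL\rho=1$ with $\rho=0$ on $\Gamma'$ and with $\rho$ equal to a large constant on $\Gamma$. The solution of $\CL\rho_0=0$ with boundary values $0$ on $\Gamma'$ and $1$ on $\Gamma$ is positive off $\Gamma'$. So we can arrange that $\rho\ge1$ on $Q'=\{|f|\le t_0+1\}$.

Take a smooth convex non-decreasing function $\vartheta$ that vanishes on $(-\infty,\frac12]$, and let $w=-\vartheta(\rho)$, extended by zero. Then $\CL w\le-\vartheta'(\rho)\le0$ on $Q$.

On $Q$ the function $\tilde u_\eta$ depends smoothly on $\eta$ and equals $f$ for $\eta=0$. Thus $\CJ[\tilde u_\eta]\le C_2\eta$ there, and $u_\eta=\tilde u_\eta+\eta w$ satisfies
\[
\CJ[u_\eta]=\CJ[\tilde u_\eta]+\eta\,\CL w+O(\eta^2)\qquad\text{on }Q .
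\]
Choose $\vartheta$ with $\vartheta'(1)=C_2+1$. For small $\eta$ we obtain (1) on $Q'$, and outside $Q'$ it follows from \eqref{eq:strict}. Properties (2) and (3) hold by construction.
\end{proof}

\begin{proof}[End of the proof of theorem~\ref{thm:main}]
It remains to show that (1) implies (3). Let $D$ be a future $\eps$-bubble with $\eps<\eps_\eta$, and suppose that $\pi(D)$ meets $V_\eta$. The set $D$ is compact and avoids $(\Gamma\cup\Sigma^-)\times\IR$, and $u_\eta\to\infty$ at $Y_\eta$. So $z-u_\eta$ attains its maximum on $D\cap(V_\eta\times\IR)$ at a point over $M\setminus\del M$. There \eqref{eq:touch} gives $\eps\ge\eps_\eta$, a contradiction. Thus $B^+\subset Y_\eta$ for all small $\eta$, that is, $B^+=\Sigma^+$. Time reversal gives $B^-=\Sigma^-$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:maximal}]
Let $\Omega$ be admissible. A past bubble of $M$ restricts to a past bubble of each component of $\overline\Omega$, with $S^-$ in the role of $\Sigma^-$. Theorem~\ref{thm:main}, applied to these components, shows that $B^-$ is disjoint from $\overline\Omega\setminus S^-$. Hence $\Omega\subset\Omega_0$. Moreover, each component of $\Sigma^+$ in $\del\Omega$ can be joined to $\Gamma$ in $M\setminus B^-$.

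Now apply lemma~\ref{lem:limit} with $z_j=c_j=m=0$, and let $\Omega$ be the union of the components of $U$ that meet $\Gamma$. By \eqref{eq:AB} we have $A_+=Z^+$, so $\Omega$ is admissible, and $\del\Omega\subset\Sigma^+\cup B^-$. Thus $\Omega$ is open and closed in $\Omega_0$ and contains $\Gamma$. It follows that $\Omega=\Omega_0$. Finally, a component of $\Sigma^+$ that can be joined to $\Gamma$ in $M\setminus B^-$ meets $\del\Omega_0$, and is then contained in it by lemma~\ref{lem:limit}(2).
\end{proof}

Suppose now that $3\le n\le7$ and that, instead of $\Gamma$, the data have an end that is asymptotically flat in the sense of \cite{EM16}. For large $R$ the coordinate spheres of radius at least $R$ have $H>|P|$, and the barriers of \cite{SY81,EM16} are available. That is, there is a bounded positive radial function $b$ on $\{|x|\ge R\}$, which tends to zero at infinity and has slope $-\infty$ at $|x|=R$, such that $\CJ[b]<0<\CJ[-b]$. Let $M_r$ denote $M$ truncated at $|x|=r$.

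\begin{corollary}\label{cor:af}
A blowup solution that tends to zero at infinity exists if and only if $B^\pm=\Sigma^\pm$ in $M_R$.
\end{corollary}

\begin{proof}
Necessity follows by restriction. Conversely, let $r\ge R$. Comparison with the cylinders over coordinate spheres shows that $\eps$-bubbles of $M_r$ are $\eps$-bubbles of $M_R$ if $\eps$ is small. So there is a blowup solution $f_r$ on $M_r$ with zero boundary values. By the maximum principle, $|f_r|\le b$ for $|x|\ge R$.

Apply proposition~\ref{prop:barrier} to $f_R$. The function $f_r-u_\eta$ tends to $-\infty$ at $Y_\eta\cup\Sigma^-$ and has no interior maximum. Letting $\eta\to0$ and using time reversal, we get $|f_r-f_R|\le b(R)$ on $M_R\setminus\Sigma$. By the interior estimates a subsequence of the $f_r$ converges to the required solution.
\end{proof}

\section{Area conditions and traveling fronts}\label{sec:criteria}

We first give conditions that involve only surfaces in $M$. Let $P_{\min}(x)$ and $P_{\max}(x)$ be the extreme values of $\tr K-K(X,X)$ over $X\in T_xM$ with $|X|\le1$.

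\begin{theorem}\label{thm:flux}
The following statements and their time reversals hold.
\begin{enumerate}
\item If every enclosure $A$ of $\Sigma^+$ satisfies $|\del A|+\int_{A\cap M}P_{\min}>|\Sigma^+|$, then $B^+=\Sigma^+$.
\item If a blowup solution exists, then every enclosure satisfies $|\del A|+\int_{A\cap M}P_{\max}>|\Sigma^+|$.
\item If $\Sigma^-=\emptyset$ and $\tr K\le0$, then $B^-=\emptyset$.
\end{enumerate}
\end{theorem}

For $K=0$, the conditions in (1) and (2) coincide and are of the familiar Jenkins--Serrin form. For outermost surfaces the condition in (1) is empty. Thus theorem~\ref{thm:main} and corollary~\ref{cor:af} contain \cite[Corollary 3.2, Theorem 3.4]{Met10} and \cite[Proposition 3.1]{EM16}.

\begin{proof}
(1) Suppose that $x\in B^+\setminus\Sigma^+$. Take future $\eps_j$-bubbles $D_j$ with $\eps_j\to0$, and $x_j\in\pi(D_j)$ with $x_j\to x$. Let $l_j$ be the oscillation of $z$ on $D_j$, and choose $\tau_j\to0$ with $\tau_jl_j\to0$. Let $f_j$ solve \eqref{eq:reg} with $c=0$ and $m=m_0$.

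Let $z-f_j$ attain its maximum on $D_j$ over the point $x_j'$. If $x_j'\in\Sigma^+$, then $f_j(x_j')>0$. Otherwise \eqref{eq:touch} gives $\tau_jf_j(x_j')\ge-\eps_j-4N\sqrt{\tau_j}$. In addition, $f_j(x_j)\ge f_j(x_j')-l_j$. So there are $k_j\to\infty$ with $\tau_jk_j\to0$ and $f_j(x_j)\ge-k_j$.

Choose $z_j\in[-2k_j,-k_j]$ by remark~\ref{rem:cyl}. Since $m>0$, we have $f_j-z_j\to-\infty$ on $\Gamma$. Lemma~\ref{lem:limit} yields a region $A=A_+$ that contains $x$, and is therefore an enclosure.

The set $\{f_j\ge z_j\}\setminus Z^+$ is bounded by $\Sigma^+$ and $\{f_j=z_j\}$. The latter surfaces converge to $\del A$, and along them $X_j=\nabla f_j/W$ converges to the inward unit normal of $A$. On this set the equation gives $\Div X_j\ge P_{\min}+\tau_jz_j-4N\sqrt{\tau_j}$. Integrating and passing to the limit, we get $\int_{A\cap M}P_{\min}\le|\Sigma^+|-|\del A|$. This contradicts the hypothesis.

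(2) A component of $\del A$ that touches $\Sigma$ is a component of $\Sigma$, by the strong maximum principle. Integrate $\Div X\le P_{\max}$ over $A\cap M$. By lemma~\ref{lem:end}, the outward flux through a component of $\Sigma^+$ in the interior of $A$ equals its area. The other components of $\Sigma^+$ lie in $\del A$ and cancel from the inequality. The flux through each remaining component of $\del A$ is at least minus its area. At least one of these lies in $M\setminus\del M$, where $|X|<1$, so the inequality is strict.

(3) Choose $w\in C^\infty(M)$ with $\Delta w=1$. Then $\CJ[\eta w]=-\tr K+\eta+O(\eta^2)\ge\eta/2$ for small $\eta>0$. By the time reversal of \eqref{eq:touch}, there is no non-empty past $\eps$-bubble with $\eps<\eta/2$.
\end{proof}

For $K\ne0$ there is a gap between (1) and (2). It is closed by replacing the difference of areas with the speed of a front.

\begin{definition}
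Let $U\subset M\setminus\del M$ be the non-empty interior of a region. A \emph{future front of speed $c$} on $U$ is a smooth solution $v$ of
\[
\CJ[v]=\frac{c}{\sqrt{1+|\nabla v|^2}}
\]
that tends to $+\infty$ at $\del U\cap\Sigma^+$, which may be empty, and to $-\infty$ at the rest of $\del U$. A \emph{past front} is a future front of $(M,g,-K)$.
\end{definition}

The graphs of $v+ct$ move with normal velocity $-\theta^+$. A front of speed zero is a complete Jang graph.

\begin{theorem}\label{thm:front}
Suppose that $\Sigma^\pm$ are strictly stable. More generally, suppose that they have foliated collars in $M$ whose other leaves satisfy $\pm\theta^\pm>0$. Then exactly one of the following holds.
\begin{enumerate}
\item There is a blowup solution.
\item There is a future or past front of speed $c\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that both hold, say with a future front $v$ on $U$. For small $\eta$ the set $U\cap V_\eta$ is not empty. By proposition~\ref{prop:barrier}(2), $v-u_\eta$ tends to $-\infty$ at its boundary. At a maximum point we get $0\le\CJ[v]\le\CJ[u_\eta]<0$, which is impossible.

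For the converse, note that in the strictly stable case the foliation is obtained by moving $\Sigma$ with its principal eigenfunction. Let $\rho\in[0,3]$ be the leaf parameter near $\Sigma^+$, and put $M'=M\setminus\{\rho<2\}$. Let $\mu(\tau,c)$ be the maximum over $M'$ of the solution of \eqref{eq:reg} with $\varphi=0$ and $m=0$. We use the following observation about lemma~\ref{lem:limit}:
\begin{equation}\label{eq:local}
\text{if $f_j-z_j$ is uniformly bounded above on $M'$, then }A_+=Z^+ .
\end{equation}
Indeed, in this case $A_+\cap M\subset\{\rho\le2\}$. At a positive maximum of $\rho$, the MOTS $\del A_+$ would touch a leaf with $\theta^+>0$ from the inside.

Choose a smooth function $u\ge0$ on $M\setminus\{\rho\le1\}$ that equals $-\log(\rho-1)$ near $\{\rho=1\}$. By \eqref{eq:level}, $\CJ[u]$ tends to $-\theta^+<0$ at that leaf. Hence $\CJ[u]\le c_0/W-\eps$ everywhere, for some $c_0,\eps>0$. We take $c_0$ so large that the same holds for the time reversed data, and use it in lemma~\ref{lem:reg}. Let $f$ solve \eqref{eq:reg} with $c=c_0$. Then $f\le u$ on $\Gamma\cup\Sigma^-$. At a positive interior maximum of $f-u$ we would have $\tau f-b_\tau\le-\eps$, which is false for small $\tau$. Thus
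\[
\mu(\tau,c_0)\le\max_{M'}u .
\]

Assume that there is no blowup solution. If $\mu(\tau,0)$ and its time reversed analogue both stayed bounded as $\tau\to0$, then lemma~\ref{lem:limit} and \eqref{eq:local} would produce one. So, after time reversal if necessary, $\mu(\tau_j,0)\to\infty$ for some $\tau_j\to0$. Put $z_j=\min(\mu(\tau_j,0),\tau_j^{-1/2})$. By continuity, for large $j$ there is $c_j\in[0,c_0]$ with $\mu(\tau_j,c_j)=z_j$. We may assume that $c_j\to c\ge0$.

Apply lemma~\ref{lem:limit} to the corresponding solutions. We have $\Gamma\subset A_-$, and $A_+=Z^+$ by \eqref{eq:local}. The graph of each $f_j-z_j$ contains a point of $M'\times\{0\}$, and these points stay away from $\Gamma$ by lemma~\ref{lem:reg}(2). So the graphs do not converge to $\Sigma^+\times\IR$. Hence $U\ne\emptyset$, and $v$ is a future front of speed $c$.
\end{proof}

\begin{corollary}\label{cor:open}
Let $(M,g_t,K_t)$ be a smooth one-parameter family of data satisfying \eqref{eq:standing}, with $\Sigma^\pm$ strictly stable. The set $I$ of those $t$ for which a blowup solution exists is open. For every boundary point of $I$ in the parameter interval there is a front of speed zero.
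\end{corollary}

\begin{proof}
Near a parameter $t_*$ we choose the extension to $\hat M$ smoothly in $t$, and the foliation by normal graphs of multiples of the principal eigenfunction at $t_*$. Then all constants in the preceding proof are uniform, and $\mu=\mu(\tau,c,t)$ is continuous in $(c,t)$. Lemma~\ref{lem:limit} holds with the same proof along sequences $t_j\to t_*$.

Suppose that $t_j\to t_*$ and $t_j\notin I$. After time reversal and passing to a subsequence, there are $\tau_j\le j^{-2}$ with $\mu(\tau_j,0,t_j)\ge j$. Choose $c_j$ with $\mu(\tau_j,c_j,t_j)=j$. As above, the limit with $z_j=j$ is a front of non-negative speed for $t_*$. So $t_*\notin I$, and $I$ is open.

Now let $t_j\in I$ converge to $t_*\notin I$. We may assume that $\limsup_{\tau\to0}\mu(\tau,0,t_*)=\infty$. For each $j$ we have $\limsup_{\tau\to0}\mu(\tau,0,t_j)<\infty$, by theorem~\ref{thm:main} and lemma~\ref{lem:bubble}. So there are $z_j\ge j$ and $\tau_j\le z_j^{-2}$ with
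\[
\mu(\tau_j,0,t_j)<z_j<\mu(\tau_j,0,t_*).
\]
Choose $t_j'$ between $t_j$ and $t_*$ with $\mu(\tau_j,0,t_j')=z_j$. The limit is a front for $t_*$ with $c=0$.
\end{proof}

\section{An outermost MOTS without blowup}\label{sec:example}

Consider the Schwarzschild space-time of mass one in Kruskal coordinates,
\[
-32r^{-1}e^{-r/2}\,d\mathsf u\,d\mathsf v+r^2g_{S^2},\qquad\mathsf u\mathsf v=(1-r/2)e^{r/2},
\]
with $\del_{\mathsf u}$ and $\del_{\mathsf v}$ future directed. Put $k=\sqrt e/2$. Choose a smooth function $F:[-\frac92,1]\to[0,1)$ with
\[
F'>0,\qquad F(-\tfrac92)=0,\qquad F(\mathsf v)=-k/\mathsf v\quad\text{for }\mathsf v\in[-4,-1].
\]
Then $M=\{\mathsf u=-F(\mathsf v)\}$ is a spacelike hypersurface on which $\mathsf u\mathsf v<1$. It passes through the white hole. Let $\Sigma^+=\{\mathsf v=-\frac92\}$, $\Gamma=\{\mathsf v=1\}$ and $\Sigma^-=\emptyset$.

\begin{theorem}\label{thm:example}
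These vacuum data satisfy \eqref{eq:standing}, and $\Sigma^+$ is outermost and strictly stable. There is no relatively open set $\Omega\subset M$ containing $\Sigma^+$ such that $\Omega\setminus\Sigma^+$ carries a solution of Jang's equation tending to $-\infty$ at $\overline\Omega\setminus\Omega$. This includes the case $\Omega=M$.
\end{theorem}

\begin{proof}
On the spheres of symmetry, $\theta^+$ is a positive multiple of $\del_{\mathsf v}r$, and hence of $F$. Likewise $\theta^-$ is a positive multiple of $-\mathsf v$. This gives \eqref{eq:standing}. Strict stability follows from $F'(-\frac92)>0$. All spheres outside $\Sigma^+$ have $\theta^+>0$, so $\Sigma^+$ is outermost by the maximum principle.

For $\mathsf v\in[-4,-1]$ we have $r=1$. In terms of $t=4\log(|\mathsf v|/2)$, the data there are
\[
g=dt^2+g_{S^2},\qquad K=-dt^2+g_{S^2},\qquad|t|\le4\log2 .
\]
The boundary of $D=S^2\times\{t^2+z^2\le4\}$ has $H=\frac12$ and $P=1+dt(\nu)^2$. Thus $\theta^-[\del D]\ge\frac12$. In particular, $B^-$ contains the shell $\pi(D)$, which separates $\Sigma^+$ from $\Gamma$.

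Suppose that $\Omega$ and a solution $f$ exist. If $\Omega$ met $\pi(D)$, then $z+f$ would attain a maximum on $D\cap(\Omega\times\IR)$. The time reversal of \eqref{eq:touch} would give $\theta^-[\del D]\le0$ there. So $\Omega$ avoids the shell.

Let $\Omega'$ be the part of $\Omega$ between $\Sigma^+$ and the shell, and let $d_1=\sup_{\Omega'}d>0$. For large $N$, the function $f+Nd$ attains its maximum on $\Omega'\cap\{d\ge d_1/2\}$ at a point with $d>d_1/2$. At that point \eqref{eq:level} gives
\[
0=\CJ[f]\le\CJ[-Nd]=-\theta^++O(N^{-2})<0,
\]
a contradiction.
\end{proof}

\begin{remark}
These data satisfy the hypotheses of \cite[Theorem 3.1]{Met10}, which asserts that such a pair $(\Omega,f)$ exists. The proof given there identifies the region where the regularized solutions tend to $+\infty$. However, the region where they tend to $-\infty$ may share the boundary $\Sigma^+$ with it, and then no graph lies between the two. Theorem~\ref{thm:maximal} gives the exact condition under which an outermost MOTS is the blowup surface of a solution that extends to $\Gamma$: each of its components can be joined to $\Gamma$ outside the past hull.
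\end{remark}

\end{document}
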